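\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{\bf Sharp thresholds for elliptic equations\\ with high order singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\dist{\mathrm{dist}}
\def\dv{\operatorname{div}}
\def\osc{\operatorname*{osc}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We study estimates for positive solutions of $u^\alpha|Du|^\beta\Delta u=f$ that are independent of $\inf u$. For $\alpha<1$ we prove a Harnack inequality and the optimal modulus of continuity, assuming only that $f$ is bounded. For every $\alpha\ge1$, two-sided positive bounds on $f$ yield no modulus of continuity. When $\beta=0$, we extend the optimal estimates to $\alpha<3$ if $f$ is continuous, and to all $\alpha\ge 3$ if $f\in C^{0,\theta}$ with $\theta>(\alpha-3)/(\alpha+1)$. Both thresholds are sharp for the estimate obtained.
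\end{abstract}

\section{Introduction}

Elliptic equations with a negative power of the unknown describe the rupture of thin films, the touchdown of electrostatic membranes and several free boundary problems. The set where the solution vanishes is not prescribed in these models. Singular solutions are obtained as limits of positive ones, so the useful estimates are those that survive as the infimum tends to zero.

\medskip

Teixeira \cite{T} considered the non-variational equation
\begin{equation}\label{eq}
u^\alpha|Du|^\beta\Delta u=f(X),\qquad \beta\ge0,\quad \alpha>-(1+\beta),
\end{equation}
whose natural exponent is
$$\gamma:=\frac{2+\beta}{1+\alpha+\beta}.$$
The main theorems of \cite{T} assume that $\alpha<1$, that $f$ lies between two positive constants, and that $f$ has a given modulus of continuity. They state that bounded positive solutions are equicontinuous, and that their limits grow at most like $r^\gamma$ from the free boundary. Fully nonlinear problems with $\beta=0$ and $\alpha<1$ are treated in \cite{AT}. Harnack inequalities for related equations of Alt--Phillips type appear in \cite{WY,F}.

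\medskip

For $\alpha\ge1$ the function $t^{-\alpha}$ is not integrable at zero, and the known theory is variational. D\'avila, Wang and Wei \cite{DWW} proved the uniform $C^{0,\gamma}$ estimate for $\Delta u=u^{-\alpha}$, $\alpha>1$. Wang and Zhang \cite{WZ} allowed an additive source term and described the rupture set. These works use the domain variation identity, which is not directly usable when a rough coefficient multiplies $u^{-\alpha}$. For $\Delta u=1/u$, Meadows \cite{M} obtained $C^{0,\mu}$ bounds, $\mu<1$, for stable solutions. We know of no earlier Lipschitz bound for arbitrary positive solutions of that equation.

\medskip

In this paper we ask how much regularity of $f$ is needed for a given $\alpha$. For $\alpha<1$ none is needed, and neither is a sign condition. For $\alpha\ge1$ some regularity is always needed. In the case $\beta=0$ we find the exact amount, for every $\alpha$. Continuity of $f$ suffices up to $\alpha=3$, and from there on a H\"older condition takes its place. Our proofs do not use the results of \cite{T}.

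One case remains open: $\beta>0$ and $\alpha\ge1$, with $f$ having a fixed modulus of continuity.

\section{Hypotheses and main results}

Throughout, $n\ge2$ and $f$ is bounded and everywhere defined. Solutions of \eqref{eq} are positive, continuous, and understood in the viscosity sense. A \emph{limiting solution} is a locally uniform limit of solutions. A constant is \emph{universal} if it depends only on $n,\alpha,\beta$ and on the stated bounds for $f$. The equation is invariant under $u\mapsto r^{-\gamma}u(X_0+r\,\cdot)$.

\begin{theorem}\label{A}
Let $\beta\ge0$, $-(1+\beta)<\alpha<1$ and $|f|\le\Lambda$. Every solution of \eqref{eq} in $B_1$ satisfies
$$\sup_{B_{1/2}}u\le C\Big(1+\inf_{B_{1/2}}u\Big),\qquad \sup_{B_{1/2}}|D(u^{1/\gamma})|\le C\big(1+u(0)^{1/\gamma}\big),$$
and $\|u\|_{C^{1,\nu}(B_{1/2})}\le C(1+u(0))$, with $C$ universal. Here $\nu=\min\{\gamma-1,\frac1{1+\beta}\}$. If this minimum equals $1$, then $\nu$ is any fixed number in $(0,1)$.
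\end{theorem}

These estimates pass to limiting solutions $u_0$. In particular, if $u_0(Z)=0$ and $B_{2r}(Z)$ lies in the domain, then
\begin{equation}\label{growth}
\sup_{B_r(Z)}u_0\le Cr^\gamma .
\end{equation}
This is the growth estimate of \cite{T}, now with no sign or continuity assumption on $f$ and with $C$ independent of $\|u_0\|_\infty$. The $C^{1,\nu}$ bound holds across the free boundary and needs no non-degeneracy.

The range in Theorem \ref{A} is optimal, even under the sign condition
\begin{equation}\label{sign}
c_0\le f\le c_0^{-1}.
\end{equation}

\begin{theorem}\label{B}
Let $\beta\ge0$ and $\alpha\ge1$. There are $c_0>0$, uniformly bounded solutions $u_k$ of \eqref{eq} in $B_1$ with right-hand sides $f_k$ satisfying \eqref{sign}, and points $X_k\to0$, such that $u_k(0)\to0$ and $u_k(X_k)\ge1$. If $\beta=0$, then $u_k$ and $f_k$ can be taken smooth.
\end{theorem}

Our main theorem covers the whole range $\alpha\ge1$ when $\beta=0$.

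\begin{theorem}\label{C}
Let $\beta=0$, $\alpha\ge1$ and $0\le\theta\le1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\theta>\dfrac{\alpha-3}{\alpha+1}$.
\item[(b)] There are $\delta,C>0$, depending only on $n,\alpha,\theta$, with the following property. If $f$ is continuous, $\frac12\le f\le2$ and $|f(X)-f(Y)|\le\delta|X-Y|^\theta$ in $B_1$, then every bounded solution of \eqref{eq} in $B_1$ satisfies
\begin{equation}\label{E}
|u(X)-u(Y)|\le C\big(|X-Y|^\gamma+\|u\|_\infty|X-Y|\big),\qquad X,Y\in B_{1/2}.
\end{equation}
\end{itemize}
\end{theorem}

For $\theta=0$ the hypothesis only asks that $f$ have small oscillation. Estimate \eqref{E} refines the $C^{0,\gamma}$ bound of \cite{DWW} even for $f\equiv1$, since the term $|X-Y|^\gamma$ carries a universal constant. For $\alpha=1$ it is a Lipschitz estimate.

\begin{corollary}\label{D}
Let $\beta=0$ and let $f$ satisfy \eqref{sign} in $\mathcal O\subset\R^n$. Assume that either $-1<\alpha<3$ and $f$ is uniformly continuous, or $\alpha\ge3$ and $f\in C^{0,\theta}$ with $\theta>\frac{\alpha-3}{\alpha+1}$. Let $\mathcal O'\Subset\mathcal O$. Then every bounded solution satisfies $|D(u^{1/\gamma})|\le C$ in $\mathcal O'$, and bounded limiting solutions satisfy \eqref{growth} whenever $u_0(Z)=0$ and $B_r(Z)\subset\mathcal O'$. The constant depends only on $n,\alpha,c_0$, the modulus of continuity of $f$, the supremum of the solution and $\dist(\mathcal O',\partial\mathcal O)$.
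\end{corollary}

At $\alpha=3$ even the plain H\"older bound fails for continuous data. So the interval $-1<\alpha<3$ cannot be enlarged.

\begin{theorem}\label{F}
Let $\beta=0$ and $\alpha=3$. There are smooth $f_k\to1$, uniformly in $\overline B_1$, and solutions $u_k\le\sqrt2$ of \eqref{eq} with $[u_k]_{C^{0,1/2}(B_{1/2})}\to\infty$.
\end{theorem}

The $f_k$ converge uniformly, so they share a modulus of continuity. For $\alpha>3$, what we disprove below the threshold is \eqref{E}, and we make no claim about the plain $C^{0,\gamma}$ bound. All our counterexamples are planar. They extend to $\R^n$ by adding dummy variables.

\section{Harnack inequality for bounded forcing terms}

In this Section we prove Theorem \ref{A}. We use two known facts about viscosity solutions of $|Dv|^\beta\Delta v=g$ in $B_r$, $r\le1$, with $g$ bounded. First, if $v\ge0$, then by \cite{I,IS2}
\begin{equation}\label{H}
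\sup_{B_{r/2}}v\le C\Big(\inf_{B_{r/2}}v+\|g\|_\infty^{1/(1+\beta)}\Big).
\end{equation}
Second, for $r=1$, the norm $\|v\|_{C^{1,\nu}(B_{1/2})}$ is bounded in terms of $\|v\|_\infty$ and $\|g\|_\infty$ whenever $\nu\le\frac1{1+\beta}$ and $\nu<1$; see \cite{IS,ART}.

Dividing $u$ by a constant $K\ge1$ divides $f$ by $K^{1+\alpha+\beta}$. We may therefore assume $|f|\le1$ and $u(0)\le1$. Note that $\gamma>1$.

\begin{lemma}\label{barrier}
There are universal $C_0,c>0$ with the following property. If $u$ is a solution near $\overline B_{4r}$ and $u\ge M\ge C_0r^\gamma$ in $\overline B_r$, then $u\ge cM$ in $\overline B_{3r}$.
\end{lemma}

\begin{proof}
By scaling, take $r=1$. Let $\phi(t)=A(e^{nt}-1)^\gamma$, with $A$ chosen so that $\phi(3)=M/2$. For $1\le s\le4$ put $b_s(Y)=\phi((s-|Y|)_+)$ on $\{1\le|Y|\le4\}$. Where $b_s>0$, set $E=e^{n(s-|Y|)}-1$. Then
$$|Db_s|\ge AE^{\gamma-1},\qquad \Delta b_s\ge\phi''-n\phi'\ge(\gamma-1)AE^{\gamma-2}.$$
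By the definition of $\gamma$, it follows that $b_s^\alpha|Db_s|^\beta\Delta b_s\ge(\gamma-1)A^{1+\alpha+\beta}$. This exceeds $1$ if $C_0$ is large.

Now $b_1=0<u$. As $s$ increases, a first contact point would have $b_s=u>0$, hence $1<|Y|<s$. The equation forbids such a contact. Thus $u>b_4$, and $b_4\ge\phi(1)=cM$ for $|Y|\le3$.
\end{proof}

We claim that $u\le C$ in $B_{1/4}$. Suppose first that $\alpha\ge0$. As in the Lipschitz estimate for the cavitation problem \cite{AC}, take $X\in B_{1/4}$ with $u(X)>1$ and let $d=\dist(X,\{u\le1\})<1/4$. Lemma \ref{barrier}, centered at $X$ with $r=d/2$, gives $\inf_{B_{d/2}(X)}u\le C$. In $B_d(X)$ we have $|fu^{-\alpha}|\le1$, so \eqref{H} gives $u(X)\le C$.

If $\alpha<0$, put $M(t)=\sup_{B_t}u$ and $\vartheta=|\alpha|/(1+\beta)<1$. Let $\frac14\le s<t\le\frac12$. The origin can be joined to any point of $B_s$ by a Harnack chain of $O(\log\frac1{t-s})$ balls in $B_t$. Hence \eqref{H} and Young's inequality give, for a universal $N$,
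$$M(s)\le C(t-s)^{-N}\big(1+M(t)^\vartheta\big)\le\tfrac12M(t)+C(t-s)^{-N/(1-\vartheta)}.$$
The usual iteration yields $M(1/4)\le C$, and the claim is proved.

After normalizing and rescaling, the claim reads
\begin{equation}\label{H2}
\sup_{B_r(X)}u\le C\big(u(X)+r^\gamma\big)\quad\text{whenever }B_{4r}(X)\subset B_1 .
\end{equation}
A finite chain of balls gives the Harnack inequality of Theorem \ref{A}, and also $u\le C$ in $B_{3/4}$.

For $X\in B_{1/2}$ let $r_X=c\,u(X)^{1/\gamma}$, with $c$ small and universal. Applying \eqref{H2} at $X$ and at the points of $B_{r_X}(X)$ shows that $u$ is comparable to $r_X^\gamma$ in that ball. The rescaled $C^{1,\nu}$ estimate gives
$$|Du(X)|\le Cr_X^{\gamma-1},\qquad [Du]_{C^{0,\nu}(B_{r_X/2}(X))}\le Cr_X^{\gamma-1-\nu}\le C.$$
The first bound says that $|D(u^{1/\gamma})|\le C$. The second gives $|Du(X)-Du(Y)|\le C|X-Y|^\nu$ when $|X-Y|<\frac12\max\{r_X,r_Y\}$. For all other pairs this follows from the first bound. Theorem \ref{A} is proved. \hfill$\square$

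\section{Loss of compactness}

In this Section we prove Theorem \ref{B}. We transplant a radial solution from the exterior of a disk to the complement of a double spiral. Spiral interfaces caused by unequal slopes on the two sides also occur in competition systems \cite{TVZ}.

For $\zeta=e^{s+i\varphi}$, $0<\varphi<\pi$, let $g(\zeta)=\zeta^{1+i}=e^{(s-\varphi)+i(s+\varphi)}$. The argument of $g$ minus $\log|g|$ equals $2\varphi\in(0,2\pi)$. So $g$ maps the upper half-plane conformally onto the complement, in the Riemann sphere, of the spiral $\{e^{(1+i)s}:s\in\R\}\cup\{0,\infty\}$. Moreover $|g|=e^{-\varphi}|\zeta|$ and $|g'|=\sqrt2e^{-\varphi}$. Hence $|g'|(1+|\zeta|^2)/(1+|g|^2)$ lies between two positive constants.

This last property is preserved by composition with fixed M\"obius maps. We thus obtain a compact arc $\Gamma\ni0$ and a conformal map $\Psi\colon\{|\zeta|>1\}\to\mathbb C\setminus\Gamma$, continuous up to the circle, with $\Psi(\infty)=\infty$. Since $1+|\Psi(\zeta)|$ is comparable to $|\zeta|$, we have $C^{-1}\le|\Psi'|\le C$. Let $\Phi=\Psi^{-1}$. The function $|\Phi|$, extended by $1$ on $\Gamma$, is Lipschitz and comparable to $1+|z|$.

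\medskip

A radial function $U(r)=V(\log r)$ with $V'>0$ solves \eqref{eq} in the plane, with $f=1$, exactly when
$$P'=(1+\beta)e^{(2+\beta)t}V^{-\alpha},\qquad P:=(V')^{1+\beta}.$$
For $T$ large, solve this with $V(-T)=1$ and $V'(-T)=1/T$. For $t\ge-T$ we have $P\le1+e^{(2+\beta)t}$. So $V$ exists there and is bounded above on each half-line $t\le t_1$, uniformly in $T$.

Let $(t_*,\infty)$ be the maximal interval on which $V,V'>0$. Going backward from $-T$, the function $P$ loses at most $T^\alpha e^{-2T}$ while $V\ge1/T$. Hence $V'\ge1/(2T)$ on that stretch, and $V$ descends to $1/T$.

We claim that $t_*>-\infty$. Otherwise $P(-\infty)=0$ and $P\ge ce^{(2+\beta)t}V^{-\alpha}$, which integrates to $V\ge ce^{\gamma t}$. The equation then gives $V'\le Ce^{\gamma t}$, which is false at $t=-T$.

Next, the integral of $e^{(2+\beta)t}V^{-\alpha}V'=(V')^{1+\beta}V''$ over $(t_*,-T)$ is finite. Since $\alpha\ge1$, this forces $m:=V(t_*)>0$. Therefore
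$$0<m\le 1/T,\qquad V'(t_*)=0,\qquad V(t)-m\sim(t-t_*)^{\frac{2+\beta}{1+\beta}}\quad\text{as }t\downarrow t_*.$$

Put $\rho=e^{t_*}<e^{-T}$ and $u(z)=U(\rho|\Phi(z/\rho)|)$. Then $u\le C$ in $B_1$, $u(0)\le1/T$, and $u\ge1$ for $|z|\ge Ce^{-T}$. Also $u\in C^1$, with $Du=0$ on $\rho\Gamma$. Off $\rho\Gamma$, conformality gives
$$u^\alpha|Du|^\beta\Delta u=|\Phi'(z/\rho)|^{2+\beta}=:f(z),$$
and $f$ satisfies \eqref{sign} with $c_0$ independent of $T$. Set $f=1$ on $\rho\Gamma$.

Suppose $\beta>0$ and let $z_0\in\rho\Gamma$. A test function touching $u$ from below at $z_0$ has zero gradient there, so the required inequality holds. Along the image under $\rho\Psi$ of a radial segment ending at $z_0$, we have $u-m\ge c|z-z_0|^{(2+\beta)/(1+\beta)}$. This exponent is less than $2$, so no test function touches from above. Thus $u$ is a viscosity solution.

Suppose $\beta=0$. Then $|Du|\le C_T(|\Phi(z/\rho)|-1)$ near $\rho\Gamma$. Testing with cutoffs that are functions of $|\Phi(z/\rho)|$ shows that $\Delta u=fu^{-\alpha}$ in distributions. A fine enough mollification of $u$ is then a smooth solution, with $c_0$ replaced by $c_0/2$.

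Letting $T\to\infty$ proves Theorem \ref{B}. \hfill$\square$

\section{Almost stationary solutions}

From now on $\beta=0$, $\alpha\ge1$ and $\gamma=2/(1+\alpha)$. The function $f$ is continuous with $\frac12\le f\le2$, so solutions lie in $W^{2,p}_{\rm loc}$ for all $p<\infty$. Testing the equation with a cutoff gives
\begin{equation}\label{mass}
\int_{B_{r/2}}u^{-\alpha}\le Cr^{n-2}\sup_{B_r}u,\qquad\text{hence}\qquad\sup_{B_r}u\ge cr^\gamma .
\end{equation}
Let $G(t)=t^{1-\alpha}/(1-\alpha)$, or $G(t)=\log t$ if $\alpha=1$. For a compactly supported vector field $\xi$, testing with $Du\cdot\xi$ gives
\begin{equation}\label{poh}
\int\Big(\tfrac12|Du|^2+f(X_0)G(u)\Big)\dv\xi-D\xi(Du,Du)=\int(f-f(X_0))u^{-\alpha}Du\cdot\xi .
\end{equation}

\begin{definition}
A solution $u$ is \emph{$\tau$-stationary} in $\mathcal O$ if, for every ball $B_r(X_0)\subset\mathcal O$ and every $\xi\in C^1_c(B_{r/2}(X_0);\R^n)$ with $|\xi|+r|D\xi|\le1$,
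\begin{equation}\label{stat}
\Big|\int(f-f(X_0))u^{-\alpha}Du\cdot\xi\Big|\le\tau r^{n-3}\sup_{B_r(X_0)}u^2 .
\end{equation}
In that case we call $w=\eps^{1/(1+\alpha)}u$ an \emph{$(\eps,\tau)$-solution}.
\end{definition}

An $(\eps,\tau)$-solution satisfies $\Delta w=\eps fw^{-\alpha}$, and $w(X_0+r\,\cdot)/a$ is an $(\eps r^2a^{-1-\alpha},\tau)$-solution. This Section is devoted to the following result.

\begin{proposition}\label{main}
There are universal $\tau_*,C$ such that every bounded $\tau_*$-stationary solution in $B_1$ satisfies \eqref{E}. Moreover, with $M=\sup_{B_1}u$,
\begin{equation}\label{grad}
|Du|\le C\big(M+u^{1-1/\gamma}\big)\quad\text{in }B_{1/2}.
\end{equation}
\end{proposition}

By covering, $B_{1/2}$ may be replaced by any fixed ball $B_t$, $t<1$.

Call a \emph{profile} any locally uniform limit $w$ of $(\eps_k,\tau_k)$-solutions $w_k$ with $\eps_k,\tau_k\to0$. A profile is harmonic in $\{w>0\}$. The positive measures $\Delta w_k$ are locally bounded. Testing $\Delta(w_k-w_j)$ against a cutoff times $w_k-w_j$ therefore shows that $w_k\to w$ in $H^1_{\rm loc}$. On bounded ranges of $t$ we have $|G(t)|\le st^{-\alpha}+C_s$ for every $s>0$, so $\eps_kG(w_k)\to0$ in $L^1_{\rm loc}$. By \eqref{poh}, \eqref{stat} and a partition of unity,
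\begin{equation}\label{stat0}
\int\tfrac12|Dw|^2\dv\xi-D\xi(Dw,Dw)=0\quad\text{for all }\xi\in C^1_c .
\end{equation}

We use the following known facts about continuous $w\ge0$ in $H^1_{\rm loc}$, $w\not\equiv0$, that are harmonic in $\{w>0\}$ and satisfy \eqref{stat0}.
\begin{itemize}
\item[(S1)] Put $H(Z,r)=r^{1-n}\int_{\partial B_r(Z)}w^2$ and $N(Z,r)=r^{2-n}\int_{B_r(Z)}|Dw|^2/H(Z,r)$. Then $N$ is nondecreasing in $r$, and $\partial_r\log H=2N/r$. If $N$ is constant in $r$, then $w$ is homogeneous about $Z$. If $w$ is entire and has finite $C^{0,\mu}(\R^n)$ seminorm for some $\mu<1$, then $w$ is constant. See \cite{NTTV} and \cite[Appendix]{DWW}.
\item[(S2)] Suppose $w$ is locally Lipschitz. At each zero $Z$, either $N(Z,0^+)=1$ or $N(Z,0^+)\ge1+\delta_n$, with $\delta_n>0$. Near a zero of the first kind, $\{w=0\}$ is a $C^{1,1/2}$ hypersurface, and $|Dw|$ has the same nonzero limit from both sides. See \cite[Theorem 1.1 and Sections 4--6]{TT}.
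\end{itemize}

The first step is the blow-up argument of \cite{NTTV,DWW}.

\begin{lemma}\label{holder}
Let $\mu=\gamma/2$. If $\tau$ is universally small, then every $(\eps,\tau)$-solution in $B_r$ satisfies $r^\mu[w]_{C^{0,\mu}(B_{r/2})}\le C\sup_{B_r}w$.
\end{lemma}

\begin{proof}
We may take $\eps=r=1$. Write $d(X,Y)=\frac34-\max\{|X|,|Y|\}$. If the Lemma fails, there are $\frac1k$-stationary solutions $u_k$ for which
$$H_k:=\sup_{X,Y\in B_{3/4}}d(X,Y)^\mu\frac{|u_k(X)-u_k(Y)|}{|X-Y|^\mu}\ge k\sup_{B_1}u_k .$$
By \eqref{mass}, $H_k\to\infty$. Take $X_k,Y_k$ realizing at least half of $H_k$, and set $r_k=|X_k-Y_k|$ and $d_k=d(X_k,Y_k)$. Then $r_k/d_k\to0$.

The functions $w_k=u_k(X_k+r_k\,\cdot)/(H_k(r_k/d_k)^\mu)$ are $(\eps_k,\frac1k)$-solutions with $\eps_k\to0$. They have $C^{0,\mu}$ seminorm at most $2$ on expanding balls, and oscillation at least $\frac12$ on $\overline B_1$. If $w_k(0)$ is bounded along a subsequence, the limit contradicts (S1). Otherwise $w_k-w_k(0)$ subconverges to a nonconstant entire harmonic function of sublinear growth, which is impossible.
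\end{proof}

Consequently, locally bounded families of profiles are compact, both locally uniformly and in $H^1_{\rm loc}$. By (S1), the normalized blow-ups of a nontrivial profile at a zero $Z$ are nontrivial profiles, homogeneous of degree $N(Z,0^+)>0$. Below, $\ell$ always denotes an affine function.

\begin{lemma}\label{prof}
Let $w$ be a profile.
\begin{itemize}
\item[(i)] If $w$ is entire and $w\le C(1+|X|)$, then $w=|\ell|$ for some $\ell$.
\item[(ii)] Suppose $|w-|\ell||\le\eta$ in $B_1$, where $|D\ell|=1$ and $\eta\le\eta_0(n,\alpha)$. Then $w=|h|$ in $B_{1/3}$, with $h$ harmonic and $|h-\ell|\le3\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $w\not\equiv0$. Suppose a function on $\R^k$ is homogeneous of degree $d>0$, and is positive and harmonic away from the origin. Integrating over the unit sphere gives $d(d+k-2)=0$. Hence $k=d=1$.

We deduce that $N(Z,0^+)\ge1$ at every zero of a profile. Otherwise, choose a nontrivial homogeneous profile of degree $d<1$ depending on the least number $k$ of variables. It has a zero $Z\in\R^k\setminus\{0\}$, by the previous paragraph. There $N(Z,0^+)\le N(Z,\infty)=d$. A blow-up at $Z$ is invariant in the direction $Z$, which contradicts the choice of $k$. By (S1) and subharmonicity, profiles thus grow at most linearly from their zeros, locally uniformly. They are therefore locally Lipschitz.

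(i) If $w$ has no zeros, it is constant. Otherwise $1\le N(Z,0^+)\le N(Z,\infty)\le1$ at every zero, so $w$ is homogeneous of degree one about each of them. The zero set is then an affine subspace along which $w$ is invariant. By the first paragraph it is a hyperplane. The slopes on its two sides agree by \eqref{stat0}.

(ii) By compactness, $N(Z,\frac14)<1+\delta_n$ at every zero $Z\in B_{1/2}$, if $\eta_0$ is small. By (S2), $w$ is locally the modulus of a harmonic function, which is unique up to sign. Since $B_{1/2}$ is simply connected, $w=|h|$ there with $h$ harmonic.

The function $h$ has constant sign on each of the convex sets $B_{1/2}\cap\{\pm\ell>\eta\}$. If the two signs are opposite, or if $\ell$ has no zero in $B_{1/3}$, the conclusion holds for $h$ or for $-h$. In the remaining case $h$ or $-h$ is within $3\eta$ of $|\ell|$ in $B_{1/2}$, and $\ell$ vanishes somewhere in $B_{1/3}$. This is impossible for a harmonic function when $\eta$ is small.
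\end{proof}

Given $\eta>0$, we say that $w$ is \emph{$\ell$-flat} in $B_r(X)$ if $D\ell\ne0$ and $|w-|\ell||\le\eta r|D\ell|$ in that ball.

\begin{lemma}\label{flat}
There are dimensional constants $\kappa\in(0,\frac18)$ and $C_1$ such that, for every small $\eta$, some $\tau_1>0$ has the following property. Let $w$ be an $(\eps,\tau_1)$-solution that is $\ell$-flat in $B_r(X)$. Put $s=|D\ell|$ and assume $\eps r^{1-\alpha}s^{-1-\alpha}\le\tau_1$. Then $w$ is $\ell'$-flat in $B_{\kappa r}(X)$, for some $\ell'$ with $|\ell'-\ell|\le C_1\eta sr$ in $B_r(X)$.
\end{lemma}

\begin{proof}
Normalize $X=0$ and $r=s=1$. Suppose $w_k,\ell_k$ are counterexamples with $\eps_k,\tau_k\to0$.

If $\ell_k(0)$ is bounded, Lemmas \ref{holder} and \ref{prof} give, along a subsequence, $\ell_k\to\ell$ and $w_k\to|h|$ in $B_{1/3}$, with $|h-\ell|\le3\eta$. Let $\ell'$ be the first order Taylor polynomial of $h$ at $0$. Then $|\ell'-\ell|\le\frac12C_1\eta$ in $B_1$, and $|h-\ell'|\le C\eta\kappa^2\le\eta\kappa/4$ in $B_\kappa$. These inequalities fix $C_1$ and $\kappa$, and they give a contradiction for large $k$.

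If $|\ell_k(0)|\to\infty$, then $w_k-|\ell_k|$ subconverges to a harmonic function bounded by $\eta$. We conclude in the same way with its Taylor polynomial.
\end{proof}

We next use flatness to separate the two sides of the set where $w$ is small. A \emph{chain} at $X$ issuing from $(\ell,r)$ is a finite sequence $\ell_0=\ell,\ell_1,\dots,\ell_j$ such that, with $r_i=\kappa^ir$ and $s_i=|D\ell_i|$,
$$w\text{ is }\ell_i\text{-flat in }B_{r_i}(X),\qquad|\ell_{i+1}-\ell_i|\le C_1\eta s_ir_i\ \text{ in }B_{r_i}(X).$$
We take $\eta$ so small that $\kappa^{1/10}\le s_{i+1}/s_i\le\kappa^{-1/10}$. The chain is \emph{complete} if $s_jr_j<w(X)$. Its \emph{sign} is then the sign of $\ell_j(X)\neq0$.

\begin{lemma}\label{chain}
Let $\eta$ be universally small, and fix $(\ell,r)$ and $s=|D\ell|$.
\begin{itemize}
\item[(i)] All complete chains at $X$ have the same sign $\mathrm{sg}(X)$, and $\mathrm{sg}$ is locally constant on the set where it is defined. If $|\ell_i(X)|\ge s_ir_i/4$ for some member of a complete chain, then $\mathrm{sg}(X)$ is the sign of $\ell_i(X)$.
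\item[(ii)] Let $w$ be an $(\eps,\tau_1)$-solution, $\ell$-flat in $B_r(X)$. Put $b=9/(11\alpha-9)$ and $\lambda=\eps r^{1-\alpha}s^{-1-\alpha}$. If $w(X)>sr(\lambda/\tau_1)^b$, then there is a complete chain at $X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Summing a geometric series gives
\begin{equation}\label{tail}
|\ell_j(X)-\ell_i(X)|\le C\eta s_ir_i\quad\text{for }i\le j.
\end{equation}
This proves the last assertion. Now let $(\ell_i)_{i\le j}$ and $(\ell'_i)_{i\le j'}$ be complete chains at $X$ and $X'$, where $|X-X'|\le\eta r_j$ and $\frac12\le w(X')/w(X)\le2$. Put $m=\min\{j,j'\}$. We claim that, for $i\le m$,
$$|\ell_i-\ell_i'|\le C\eta s_ir_i\quad\text{in }B_{r_i}(X),$$
with $C$ dimensional and independent of $i$.

This is trivial for $i=0$. If it holds for $i-1$, then $D\ell_i\cdot D\ell_i'>0$ and $\frac12\le s_i'/s_i\le2$. In $B_{r_i/2}(X)$, flatness gives
$$\min\{|\ell_i-\ell_i'|,|\ell_i+\ell_i'|\}=\big||\ell_i|-|\ell_i'|\big|\le3\eta s_ir_i .$$
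One of the two affine functions $\ell_i\mp\ell_i'$ obeys this bound on a set of half the measure of that ball. It is then at most $C\eta s_ir_i$ on all of $B_{r_i}(X)$. It cannot be $\ell_i+\ell_i'$, whose gradient has length at least $s_i$. The claim follows.

One of the chains ends at $m$, so $s_mr_m$ and $s_m'r_m$ are at most $4w(X)$. The claim and \eqref{tail} give $|\ell_j(X)-\ell'_{j'}(X')|\le C\eta w(X)$. Since $|\ell_j(X)|\ge(1-\eta)w(X)$, the two signs agree.

(ii) Along a chain, $\eps r_i^{1-\alpha}s_i^{-1-\alpha}\le\lambda\kappa^{-i(11\alpha-9)/10}$. Lemma \ref{flat} builds a chain up to the first index $j$ at which the right side exceeds $\tau_1$. At that index, $s_jr_j\le sr\kappa^{9j/10}\le sr(\lambda/\tau_1)^b<w(X)$.
\end{proof}

We fix $\eta$ and $\tau_1$ accordingly. We also need the Alt--Caffarelli--Friedman formula \cite{ACF}. It states that if $v^\pm\ge0$ are Lipschitz and subharmonic, with $v^+v^-=0$ and $v^\pm(0)=0$, then
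$$r^{-4}\int_{B_r}\frac{|Dv^+|^2}{|X|^{n-2}}\int_{B_r}\frac{|Dv^-|^2}{|X|^{n-2}}$$
is nondecreasing in $r$. Its use to carry a slope from small scales to large ones is in the spirit of \cite{SZ}.

Finally, every positive subharmonic $v\in W^{2,2}_{\rm loc}\cap C^1$ satisfies
\begin{equation}\label{low}
\int_{B_R\cap\{v\le t\}}\frac{|Dv|^2}{|X|^{n-2}}\le Ct\sup_{B_{2R}}v .
\end{equation}
Indeed, let $F(0)=F'(0)=0$ and $F''=\chi_{[0,t]}$. Then $0\le F(v)\le tv$ and $\Delta F(v)\ge|Dv|^2\chi_{\{v\le t\}}$. Test this inequality with a cutoff times $|X|^{2-n}$.

\begin{proof}[Proof of Proposition \ref{main}]
Suppose \eqref{E} fails, with constant $k$, for $\frac1k$-stationary solutions $u_k$. Put $M_k=\sup_{B_1}u_k$.

\emph{Step 1: selection of a scale.} Let $H_k$ be the supremum of
$$d(X,Y)\,\frac{|u_k(X)-u_k(Y)|}{|X-Y|}$$
over the pairs $X\ne Y$ in $B_{3/4}$ with $|u_k(X)-u_k(Y)|\ge k|X-Y|^\gamma$. Here $d$ is as in Lemma \ref{holder}. Then $kM_k/4\le H_k<\infty$. Choose such a pair $X_k,Y_k$ realizing at least half of $H_k$, and put
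$$r_k=|X_k-Y_k|,\qquad w_k=\frac{u_k(X_k+r_k\,\cdot)}{|u_k(X_k)-u_k(Y_k)|},\qquad\rho_k=\frac{d(X_k,Y_k)}{2r_k}.$$
Then $w_k$ is an $(\eps_k,\frac1k)$-solution in $B_{\rho_k}$, with $\eps_k\le k^{-1-\alpha}$, and
\begin{equation}\label{mod}
|w_k(X)-w_k(Y)|\le\max\{|X-Y|^\gamma,4|X-Y|\},\qquad\sup_{B_{\rho_k}} w_k=o(\rho_k).
\end{equation}
Indeed, $\sup w_k\le16\rho_k/k$. Also $|w_k(0)-w_k(e_k)|=1$ for a unit vector $e_k$, and $\rho_k\to\infty$.

If $w_k(0)>16$, let $t=w_k(0)/8=o(\rho_k)$. Then $w_k\ge4t$ in $B_t$, and the interior gradient estimate gives $1\le C(t^{-1}\osc_{B_t}w_k+\eps_k)$. In this case we replace $w_k$ by $w_k(t\,\cdot)/t$ and $\rho_k$ by $\rho_k/t$. This preserves \eqref{mod}, as well as $\eps_k\to0$ and $\rho_k\to\infty$.

We may thus assume $w_k(0)\le16$ and $\osc_{\overline B_1}w_k\ge c$. By Lemma \ref{prof}(i), a subsequence converges to $|\ell_*|$, with $s_*:=|D\ell_*|>0$.

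\emph{Step 2: the two phases.} We will choose a small $\sigma>0$ depending on $s_*$, then a large $R_0$, and then let $k\to\infty$. We drop the index $k$ from $w$ and $\eps$. Choose $\rho_k'\to\infty$ with $\rho_k'=o(\rho_k)$ and $\sup w=o(\rho_k')$. Consider the radii $R_i=\kappa^{-i}R_0\le\rho_k'$.

By \eqref{mod}, Lemma \ref{prof}(i) and compactness, there are affine functions $L_i$ with
$$\big|w-|L_i|\big|\le o(1)R_i\quad\text{in }B_{2R_i},$$
uniformly in $i$. As in the proof of Lemma \ref{chain}, we can choose their signs so that $|L_{i+1}-L_i|\le o(1)R_i$ in $B_{2R_{i+1}}$. The slopes $S_i=|DL_i|$ satisfy $S_i\le5$, $S_0\to s_*$ and $S_{i+1}-S_i=o(1)$.

Assume $S_0,\dots,S_I\ge\sigma$. We will prove that $S_I\ge2\sigma$.

For $i\le I$ and $X\in B_{R_i}$, the sequence $L_I,L_{I-1},\dots,L_i$ is a chain at $X$ issuing from $(L_I,R_I)$. By Lemma \ref{chain}(ii), applied to $(L_i,R_i)$, it extends to a complete chain whenever
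$$w(X)>T_i:=16+C_\sigma R_i(\eps R_i^{1-\alpha})^b .$$
So a single locally constant function $\mathrm{sg}$ is defined on all the sets $B_{R_i}\cap\{w>T_i\}$, $i\le I$. Since $b(\alpha-1)<1$, the levels $T_i$ increase with $i$.

Put $p=1$ if $\alpha>1$, and $p=1-\eps/32$ if $\alpha=1$. In the second case $|Dw|\le4$ and $w\Delta w\ge\eps/2\ge(1-p)|Dw|^2$. Hence $w^p$ is subharmonic in both cases. In $B_{R_i}$ define
$$v_i^\pm=(w^p-T_i^p)\,\chi_{\{w>T_i,\ \mathrm{sg}=\pm1\}},\qquad J_i=\prod_\pm R_i^{-2p}\int_{B_{R_i}}\frac{|Dv_i^\pm|^2}{|X|^{n-2}} .$$
The functions $v_i^\pm$ are Lipschitz and subharmonic. Their product is zero, and they vanish at the origin.

\emph{Step 3: propagation of the slope.} For $R_0$ large we have $|L_i(0)|\le S_iR_i/10$, so $w\le CS_iR_i$ in $B_{2R_i}$. By \eqref{low}, each factor of $J_i$ is at most $CS_i^{2p}$.

On the sets $B_{R_0}\cap\{\pm L_0\ge S_0R_0/4\}$ we have $w>T_0$ and $\mathrm{sg}=\pm1$, and $|Dw^p|\to s_*$ uniformly. Thus
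\begin{equation}\label{J}
J_0\ge c_ns_*^4,\qquad J_I\le C_nS_I^{4p},
\end{equation}
with dimensional constants.

In $B_{R_i}$ we have $|Dv_{i+1}^\pm|^2\ge|Dv_i^\pm|^2-|Dw^p|^2\chi_{\{w\le T_{i+1}\}}$. Apply the monotonicity formula to $v_{i+1}^\pm$ between the radii $R_i$ and $R_{i+1}$, and use \eqref{low} for $w^p$. This gives
\begin{align*}
J_{i+1}&\ge\kappa^{-4(1-p)}\big(J_i-C(T_{i+1}/R_i)^p\big)\\
&\ge\kappa^{-4(1-p)}\big(J_i-C_\sigma(\eps R_i^{1-\alpha})^{bp}-CR_i^{-1/2}\big).
\end{align*}
If $\alpha>1$, the errors add up to at most $C_\sigma\eps^b+CR_0^{-1/2}$. If $\alpha=1$, then $bp\ge2$ and $\kappa^{-4(1-p)}\ge1+c\eps$. The gain $c\eps J_i$ then absorbs the error $C_\sigma\eps^2$ as long as $J_i\ge c_ns_*^4/2$, and the other errors add up to at most $CR_0^{-1/2}$.

In both cases $J_I\ge c_ns_*^4/2$ for $R_0$ and $k$ large, independently of $I$. Choose $\sigma<s_*/2$ with $C_n(3\sigma)^4<c_ns_*^4/2$. Then \eqref{J} gives $S_I\ge2\sigma$, as claimed.

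It follows that $S_{I+1}\ge\sigma$. By induction, $S_i\ge\sigma$ for every $R_i\le\rho_k'$. Therefore $\sup w\ge c\sigma\rho_k'$, contrary to the choice of $\rho_k'$. This proves \eqref{E}.

For \eqref{grad}, let $r=c\min\{u(X)^{1/\gamma},u(X)/M\}$. By \eqref{E}, $u$ is comparable to $u(X)$ in $B_r(X)$. Hence $|Du(X)|\le C(u(X)/r+ru(X)^{-\alpha})\le Cu(X)/r$.
\end{proof}

\section{Regularity in the non-integrable range}

In this Section we prove that (a) implies (b) in Theorem \ref{C}. Condition (a) reads $\theta>1-2\gamma$. Lowering $\theta$ changes $\delta$ by at most a factor $2$, so we may also assume $\theta\le1-\gamma$. Put
$$q=\alpha+\frac{1-\gamma-\theta}{\gamma},\qquad\text{so that}\quad q\ge\alpha,\quad q\gamma=3-2\gamma-\theta<2 .$$
Constants may now depend on $\theta$. The next Lemma rests on \cite[Theorem 1.2]{DWW}. That theorem concerns $\alpha>1$ and nonnegative $u\in C^{0,\gamma}\cap H^1$ with $u^{-\alpha}\in L^1$. It says that if $u$ solves $\Delta u=u^{-\alpha}$ in distributions and the left side of \eqref{poh} vanishes for all $\xi$, then $\dim_{\mathcal H}\{u=0\}\le n-2$. For constant coefficients, finer integrability results are in \cite{WZ}.

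\begin{lemma}\label{int}
Let $\alpha>1$. There is $\tau_2\in(0,\tau_*]$ with the following property. If $u$ is $\tau_2$-stationary in $B_1$, $\osc f\le\tau_2$ and $M=\sup_{B_1}u$, then $\int_{B_{1/2}}u^{-q}\le CM^2$.
\end{lemma}

\begin{proof}
Let $\rho=cM^{-1/(1-\gamma)}$. By \eqref{mass}, $\rho\le1/20$ if $c$ is small. Proposition \ref{main} gives $[u]_{C^{0,\gamma}(B_{2\rho}(X))}\le K$ for all $X\in B_{1/2}$, with $K$ universal. Let $\mathcal C_\tau$ be the class of $\tau$-stationary solutions $v$ in $B_2$ with $\osc f\le\tau$, $[v]_{C^{0,\gamma}}\le K$ and $\inf v>0$.

We claim that, for some $\tau>0$ and every $v\in\mathcal C_\tau$, the set $\overline B_1\cap\{v<\tau\}$ is covered by finitely many balls $B_{\rho_i}(X_i)$ with
$$X_i\in\overline B_1,\qquad\rho_i\le\tfrac12,\qquad\sum\rho_i^{\,n-q\gamma}\le\tfrac12 .$$
Otherwise, take counterexamples $v_k\in\mathcal C_{1/k}$. Along a subsequence, $v_k\to v$ uniformly and in $H^1_{\rm loc}$, and $f_k$ tends to a constant.

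We check, as in \cite[Section 4]{DWW}, that the limit is stationary. By \eqref{mass} and Fatou's lemma, $v^{-\alpha}\in L^1_{\rm loc}$. At each zero $Z$ of $v$, the H\"older bound gives $\int_{B_r(Z)}v^{-\alpha}\ge cr^{n-2+\gamma}$. Hence $\mathcal H^{n-2+\gamma}(\{v=0\})=0$. On the other hand, \eqref{mass} gives $\limsup_k\int_{B_r(Z)}v_k^{-\alpha}\le Cr^{n-2+\gamma}$. Covering the zero set, we see that $v_k^{-\alpha}\to v^{-\alpha}$ in $L^1_{\rm loc}$. So we may pass to the limit in the equation and in \eqref{poh}.

The quoted theorem applies to a constant multiple of $v$. Since $n-q\gamma>n-2$, the compact set $\overline B_1\cap\{v=0\}$ has a cover of the required kind. For large $k$ this cover contains $\overline B_1\cap\{v_k<1/k\}$. This contradiction proves the claim, and we let $\tau_2=\min\{\tau,\tau_*\}$.

The rescalings $v_i=\rho_i^{-\gamma}v(X_i+\rho_i\,\cdot)$ belong to $\mathcal C_\tau$, and
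$$\int_{B_1}v^{-q}\le|B_1|\tau^{-q}+\sum_i\rho_i^{\,n-q\gamma}\int_{B_1}v_i^{-q}.$$
Rescaling does not decrease the infimum. After $j$ iterations the remainder is therefore at most $2^{-j}|B_1|(\inf v)^{-q}$. Hence $\int_{B_1}v^{-q}\le C$.

It follows that $\int_{B_1}v^{-q}\le C\int_{B_1}v^{-\alpha}$. This is trivial if $v\ge1$ in $B_1$. Otherwise $v\le1+2K$ there, and the right side is bounded below. Scaling back, and using $(q-\alpha)\gamma\le1-\gamma$, we obtain
$$\int_{B_\rho(X)}u^{-q}\le C\rho^{-(q-\alpha)\gamma}\int_{B_\rho(X)}u^{-\alpha}\le CM\int_{B_\rho(X)}u^{-\alpha}.$$
Summing over a cover of $B_{1/2}$ with bounded overlap, and using \eqref{mass}, proves the Lemma.
\end{proof}

Let $\tau=\tau_2$ if $\alpha>1$, and $\tau=\tau_*$ if $\alpha=1$. By Proposition \ref{main}, it suffices to show that every solution is $\tau$-stationary when $\delta$ is small. We take $2\delta\le\tau$. After a slight dilation, we may assume that $u$ is a solution near $\overline B_1$.

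The left side of \eqref{stat} is then at most $C(u)r^n$, while the right side is at least $\tau r^{n-3}(\inf u)^2$. So \eqref{stat} holds for all sufficiently small balls. We show that if it holds for all balls of radius at most $R/2$, then it holds for all balls of radius at most $R$.

Rescale such a ball to $B_1$, which preserves the hypothesis on $f$, and put $M=\sup_{B_1}u\ge c$. Now $u$ is $\tau$-stationary in $B_{1/2}(X)$ for every $X\in B_{1/2}$. By covering, \eqref{grad} holds in $B_{1/2}$, and so does the conclusion of Lemma \ref{int} if $\alpha>1$. Let $g=f-f(0)$ and let $\xi$ be as in \eqref{stat}. We claim that
\begin{equation}\label{force}
\Big|\int g\,u^{-\alpha}Du\cdot\xi\Big|\le C\delta M^2 .
\end{equation}

If $\alpha=1$, this follows from $|Du|\le CM$ and \eqref{mass}.

If $\alpha>1$, use a dyadic partition of unity to write $G=\sum_{j\ge0}G_j$. Here $G_0$ is supported in $[\frac12,\infty)$, $G_j$ is supported in $[2^{-j-1},2^{-j+1}]$ for $j\ge1$, and $|G_j(t)|+t|G_j'(t)|\le Ct^{1-\alpha}$. For $j\ge1$, let $g_j$ be the mollification of $g$ at scale $h_j=2^{-j/\gamma}/4$. In $B_{1/2}$ we have $|g-g_j|\le\delta h_j^\theta$ and $|\dv(g_j\xi)|\le C\delta h_j^{\theta-1}$. Moreover,
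$$\int g\,DG_j(u)\cdot\xi=\int(g-g_j)DG_j(u)\cdot\xi-\int G_j(u)\dv(g_j\xi).$$
Where $u\in\operatorname{supp}G_j$, the number $h_j$ is comparable to $u^{1/\gamma}$. By \eqref{grad} and the definition of $q$, the right side is bounded in absolute value by
$$C\delta\int_{B_{1/2}\cap\{u\in\operatorname{supp}G_j\}}\big(Mu^{-\alpha}+u^{-q}\big).$$
The term $j=0$ obeys the same bound, because $|Du|\le CM$ where $u\ge\frac12$. Summing in $j$, and using \eqref{mass} and Lemma \ref{int}, gives \eqref{force}.

Choose $\delta$ with $C\delta\le\tau$. This closes the induction on $R$, and (b) follows. \hfill$\square$

\medskip

Corollary \ref{D} follows from Theorem \ref{A} when $\alpha<1$. When $\alpha\ge1$, rescale a small ball centered at $X_0\in\mathcal O'$ to $B_1$, and multiply $u$ by a constant so that $f(X_0)=1$. The hypotheses of (b) then hold, with $\theta=0$ if $\alpha<3$. Estimate \eqref{grad} gives $|D(u^{1/\gamma})|\le C(1+M^{1/\gamma})$. The growth estimate follows on passing to the limit.

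\section{Sharpness of the thresholds}

We first prove that (b) implies (a) in Theorem \ref{C}. Suppose (b) holds for some $\theta\le1-2\gamma$, so that $\alpha\ge3$. Then (b) holds in the plane, with $\theta=1-2\gamma$ and some $\delta\le1$. Let $\Delta w=\eps fw^{-\alpha}$ and $0<w\le1$ in a disk of radius $r\le1$, with $f$ as in (b). By scaling,
\begin{equation}\label{E2}
|w(X)-w(Y)|\le C\big(\eps^{\gamma/2}|X-Y|^\gamma+|X-Y|/r\big)
\end{equation}
in the concentric disk of radius $r/2$. We construct solutions for which $f$ increases steeply wherever $w$ is close to its minimum, and show that they violate \eqref{E2}.

Write $X=(x,y)$ and fix $0<m<1/4$. Let $\mathcal K$ be the closed convex set of $w\in C(\overline B_1)$ with $m\le w\le1$ that are even in $y$ and nondecreasing in $|y|$. For $w\in\mathcal K$, let $\lambda_w$ be the probability measure on $[-1,1]$ with density proportional to $(m+\min w-w(s,0))_+$. Put
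$$f_w(x)=1+\frac\delta4\int\operatorname{sign}(x-s)|x-s|^\theta\,d\lambda_w(s).$$
This function is absolutely continuous and nondecreasing, and it satisfies the hypotheses of (b).

Let $P$ solve $-\Delta P=f_ww^{-\alpha}$ in $B_1$, with $P=0$ on $\partial B_1$. By reflection across horizontal lines and the maximum principle, $P$ is even in $y$ and nonincreasing in $|y|$. Also $\max P\ge1/8$. Thus $w\mapsto1-(1-m)P/\max P$ is a continuous compact map of $\mathcal K$ into itself. Schauder's theorem gives a fixed point $w=w_m$. With $f=f_w$ and some $\eps\in(0,8]$, it satisfies
$$\Delta w=\eps f(x)w^{-\alpha},\qquad w=1\text{ on }\partial B_1,\qquad\min w=m.$$
Let $d=\dist(\{w\le\frac12\},\partial B_1)$, and let $m\to0$ along a sequence. After passing to a subsequence, one of two cases occurs.

\medskip

\emph{Case 1: $\eps d^2\ge c>0$.} Then $\eps$ and $d$ are bounded below, and $Dw$ is uniformly bounded on $\partial B_1$. Multiplying the equation by $w_x$ and integrating by parts gives
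\begin{equation}\label{bal}
\int_{B_1}f'(x)\,w^{1-\alpha}\le C .
\end{equation}
If $s\in\operatorname{supp}\lambda_w$, then $w(s,0)\le2m$. So $(s,0)$ is at distance at least $d$ from $\partial B_1$, and \eqref{E2} gives $w\le2m+C|X-(s,0)|^\gamma$ in a disk of fixed radius about it. If $\theta>0$, the left side of \eqref{bal} is therefore at least
$$c\int_{|X|<c}|x|^{\theta-1}\big(2m+C|X|^\gamma\big)^{1-\alpha}dX .$$
This tends to infinity as $m\to0$, because $\theta-1+\gamma(1-\alpha)=-2$. If $\theta=0$, then $\alpha=3$, and the lower bound is $c\int_{|y|<c}(2m+C|y|^{1/2})^{-2}dy\to\infty$. Both contradict \eqref{bal}.

\medskip

\emph{Case 2: $\eps':=\eps d^2\to0$.} Take $X_m$ with $w(X_m)=\frac12$ and $\dist(X_m,\partial B_1)=d$. The functions $W_m=w(X_m+d\,\cdot)$ solve $\Delta W_m=\eps'fW_m^{-\alpha}$, with $f$ rescaled accordingly. Along a subsequence their domains converge to a disk or a half-plane $D$. By \eqref{E2}, $W_m$ subconverges locally uniformly to a \emph{locally Lipschitz} function $W$, which is harmonic where it is positive.

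Within distance $1$ of the boundary we have $W_m\ge\frac12$. Hence $W$ is continuous up to $\partial D$, equals $1$ there, and has no zeros near $\partial D$. Since $0\le W\le1$ and $W(0)=\frac12$, the function $W$ is not harmonic in $D$. So it has a zero.

Because $f$ does not depend on $y$, the derivative $\phi=\partial_yW_m$ solves $-\Delta\phi=\alpha\eps'fW_m^{-\alpha-1}\phi$. By the strong maximum principle, $\phi$ has a strict sign on each side of the rescaled axis $\{y=0\}$. Testing with $\zeta^2/\phi$, for $\zeta$ supported off that axis, gives
$$\alpha\eps'\int fW_m^{-\alpha-1}\zeta^2\le\int|D\zeta|^2 .$$
By H\"older's inequality, $\Delta W_m\to0$ in $L^1_{\rm loc}$ away from the axis.

As $W$ is not harmonic, the axes subconverge to a line $A$, which meets $\partial D$ orthogonally. The function $W$ is harmonic in $D\setminus A$, and hence positive there. Start from a point of $A\cap\partial D$, move along $A$, and let $Z$ be the first zero of $W$. Then $W$ is positive and harmonic in a small disk about $Z$, slit along the continuation of $A$. The square root map and Hopf's lemma give $W(X)\ge c|X-Z|^{1/2}$ on the opposite radius. This contradicts the Lipschitz continuity of $W$, and Theorem \ref{C} is proved. \hfill$\square$

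\medskip

We conclude with the proof of Theorem \ref{F}. In polar coordinates $(r,\omega)$, write $u=r^{1/2}\phi(t,\omega)$ with $t=\log r$. Then
$$u^3\Delta u=\phi^3\big(\phi_{tt}+\phi_t+\phi_{\omega\omega}+\tfrac14\phi\big).$$
This expression equals $1$ for each of the classical solutions \cite{P}
$$\phi_a(\omega)=(2\cosh a+2\sinh a\cos\omega)^{1/2},\qquad a\in\R .$$

Start from the smooth entire radial solution of $u^3\Delta u=1$ with $u(0)=1$. Along it, the coercive energy $\frac12\phi_t^2+\frac18\phi^2+\frac12\phi^{-2}$ has derivative $-\phi_t^2$. Hence $\phi\to\phi_0=\sqrt2$ and $\phi_t,\phi_{tt}\to0$ as $t\to\infty$. On an interval $[T,T+1]$ with $T$ large, interpolate smoothly between this $\phi$ and $\sqrt2$. For $t\ge T+1$ put $\phi=\phi_{a(t)}$, where $a$ is smooth and compactly supported in $(T+1,\infty)$, with $\max a=k$.

If $T$ is large and $|a'|+|a''|$ is small, depending on $k$, then $|u^3\Delta u-1|\le1/k$ everywhere. Translate in $t$, which is the scaling of the equation, so that $u=\sqrt{2r}$ for $r\ge1/4$. Since $u$ is subharmonic, $u\le\sqrt2$ in $B_1$. On a circle where $a=k$, the function $u$ takes the values $\sqrt{2r}\,e^{\pm k/2}$ at two antipodal points. Therefore $[u]_{C^{0,1/2}(B_{1/2})}\ge2\sinh(k/2)$, and Theorem \ref{F} follows. \hfill$\square$

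\end{document}
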